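\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\Var}{Var}

\title{The relaxation and mixing times of the swap chain\\ on half-regular bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the relaxation time of the swap chain for every half-regular bipartite degree sequence. If the degrees in the irregular class stay below a fixed fraction of their largest possible value, we also determine the order of the mixing time: on $n$ vertices it is $\log n$ times the relaxation time. The latter result covers biregular graphs of every density.
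\end{abstract}

\section{Introduction}

A \emph{bipartite degree sequence} prescribes the degrees in two vertex classes $U$ and $V$, of sizes $k$ and $l$. Put $n=k+l$. The sequence is \emph{half-regular} if all vertices of $U$ have the same degree $d$. The degrees $d_a$ of the vertices $a\in V$ are arbitrary.

Kannan, Tetali and Vempala (1999, \cite{KTV}) studied the following way to sample a realization: choose two vertices from each class, swap two edges between them if possible, and repeat. They conjectured that this chain always mixes in polynomial time, and treated regular sequences. Mikl\'os, Erd\H os and Soukup (2013, \cite{MES}) proved a polynomial bound for half-regular sequences. The later history of their multicommodity flow approach can be found in \cite{unified}. Fu, Qin and Wang (2026, \cite{FQW}) settled the conjecture by proving $\tau_{\rm rel}\le\binom k2\binom l2$ for all bipartite sequences, which gives $\tau_{\rm mix}=O(k^3l^3)$. The non-bipartite analogue was announced in \cite{OAI}.

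The true speed of the chain on a given sequence is much less understood. For $d$-regular bipartite graphs, Tikhomirov and Youssef found the order of $\tau_{\rm rel}$ when $d$ is at most a small power of $n$ (2023, \cite{TY1}), and the order of $\tau_{\rm mix}$ when $d$ is fixed (2024, \cite{TY2}). Robertson (2026, \cite{Rob}) treated non-bipartite graphs of bounded degree, confirming a conjecture of Cooper, Dyer and Greenhill \cite{CDG}.

Here we replace the polynomial of \cite{MES} by the exact order of magnitude. Vertices of $V$ with degree $0$ or $k$ take part in no swap, so we assume $0<d_a<k$. Let
\[
\Lambda=\frac1k\sum_{a\in V}d_a(k-d_a),\qquad\text{so that}\qquad l/2\le\Lambda\le kl/4 .
\]

\begin{theorem}\label{th:rel}
For every half-regular sequence with $2\le d\le l-2$,
\[
\tau_{\rm rel}=\Theta\big(k^2l^2/\Lambda\big),
\]
with absolute constants. If $d\in\{1,l-1\}$, then $\tau_{\rm rel}=\Theta(kl^2)$. In all cases $\tau_{\rm mix}=O(k^2l^2\log k)$.
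\end{theorem}

\begin{theorem}\label{th:mix}
Fix $\delta>0$. For every half-regular sequence with $\max_a d_a\le(1-\delta)k$ or with $\min_a d_a\ge\delta k$,
\[
\tau_{\rm mix}=\Theta_\delta\Big(\frac{k^2l^2}{\Lambda}\log n\Big).
\]
\end{theorem}

No relation between $k$, $l$ and $d$ is assumed. Every biregular sequence satisfies the hypothesis of Theorem~\ref{th:mix} with $\delta=1/2$. For instance, for $k=l=2d$ the mixing time has order $n^2\log n$, while \cite{FQW} gives $O(n^6)$. Proposing a swap by choosing two edges, as in \cite{TY1,TY2}, only changes the unit of time. The lazy version of that chain therefore mixes in $\Theta_\delta(|E|\log|E|)$ steps whenever $\max_a d_a\le(1-\delta)k$, where $|E|=kd$.

\section{Basic definitions and preliminaries}

We regard a realization as a $0$--$1$ matrix with rows indexed by $U$, and each row as a set of columns. The letters $c,C$ denote positive constants which may change from line to line.

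An \emph{instance} is the set $\Omega$ of all matrices $X=(X_1,\dots,X_m)$ with all row sums $d$ and given column sums $d_a$, where $\sum d_a=md$. Its uniform distribution is $\mu$, and the law of one row is $\mu_1$. If some rows are fixed, the others form an instance again. Constant columns are always deleted. Any column sums $0\le d_a\le m$ with total $md$ can be realized by filling the rows cyclically, so $\mu_1(A)>0$ for every $d$-set $A$. Put
\[
p_a=d_a/m,\qquad q_a=1-p_a,\qquad \sigma=\sum_ap_aq_a,\qquad\Lambda=m\sigma .
\]
We use the metric $t(A,B)=|A\setminus B|$ on $d$-sets and write $t_{ij}=t(X_i,X_j)$. For every $X\in\Omega$ and every $d$-set $A$,
\begin{equation}\label{eq:alpha}
\alpha(A):=\frac1m\sum_jt(A,X_j)=\sum_{a\in A}q_a=\sum_{b\notin A}p_b\ge\frac\sigma2,
\qquad \sum_{i,j}t_{ij}=m^2\sigma .
\end{equation}
Also $t_{ij}\le\alpha(X_i)+\alpha(X_j)$. Given rows $i$ and $j$, a \emph{detour} is a triple $(r,z,z')$ with $z\in X_r\setminus(X_i\cup X_j)$ and $z'\in(X_i\cap X_j)\setminus X_r$. By convexity the number of detours is at least
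\begin{equation}\label{eq:detour}
\sum_r(t_{ir}-t_{ij})_+^2\ge m\big(\alpha(X_i)-t_{ij}\big)_+^2 .
\end{equation}

Let $\phi(x,y)=x\log(x/y)-x+y$ and $h(x,y)=(\sqrt x-\sqrt y)^2$. Both functions are convex and homogeneous of degree one, hence subadditive. They satisfy $h\le\phi\le C(1+\log_+(x/y))h$. For distributions we put $D(\nu\|\gamma)=\sum_x\phi(\nu(x),\gamma(x))$ and $h(\nu,\gamma)=\sum_x h(\nu(x),\gamma(x))$. The latter is at most $2\|\nu-\gamma\|_{\rm TV}$, and at most the $\chi^2$-divergence. If $K\ge1$ and $0<y'\le Ky$, then
\begin{equation}\label{eq:change}
\phi(x,y)\le2\phi(x,y')+CK\,h(x,y).
\end{equation}
Indeed, the last term suffices when $x\le\ee^2K^2y$. Otherwise $\phi(x,y')\ge\frac12x\log(x/y)\ge\frac12\phi(x,y)$.

A \emph{tilt} of $\mu_1$ is a distribution $\gamma(A)\propto\mu_1(A)\exp(2\sum_{a\in A}\zeta_a)$ with real $\zeta_a$.

\begin{lemma}\label{lm:down}
Let $\gamma$ be a tilt, let $f\gamma$ be a distribution, and let $g$ be any positive function on $(d-1)$-sets. Then
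\[
D(f\gamma\|\gamma)\le\sum_A\sum_{a\in A}\gamma(A)\,\phi\big(f(A),g(A-a)\big).
\]
\end{lemma}
\begin{proof}
A polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. The elementary symmetric polynomial $e_d$ is stable. As long as the result is nonzero, stability of homogeneous polynomials is preserved by products, derivatives, positive rescaling of variables and taking the multi-affine part. For multi-affine ones it is also preserved by replacing each monomial with its complement \cite{COSW,BBL}.

Now $\mu_1(A)$ is proportional to the coefficient of $\prod_ax_a^{d_a-1_A(a)}$ in $e_d^{m-1}$. Differentiate $d_a-1$ times in each $x_a$, take the multi-affine part, complement and rescale. This gives the generating polynomial of $\gamma$, which is therefore stable, and so strongly log-concave \cite{BH}.

For a strongly log-concave $\gamma$, deleting a uniformly random element contracts $D(\cdot\|\gamma)$ by the factor $1-1/d$ \cite[Lemma 11]{CGM}. By the chain rule this is the assertion for $g(B)=\E_\gamma[f(A)\mid A\supset B]$. This choice of $g$ minimizes the right side.
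\end{proof}

\section{The Markov chain $(\G,P)$}

A \emph{swap} exchanges some $a\in X_i\setminus X_j$ with some $b\in X_j\setminus X_i$. If it turns $X$ into $Y$, we write $X\sim Y$. Sums over $X\sim Y$ run over ordered pairs. The resulting graph $\G$ on $\Omega$ is connected \cite{Ryser}. Let
\[
\LL f(X)=\sum_{Y:\,Y\sim X}\big(f(Y)-f(X)\big),\qquad
\DD(f)=\frac12\sum_{X\sim Y}\mu(X)\big(f(X)-f(Y)\big)^2,
\]
and let $\lambda=\min_f\DD(f)/\Var_\mu f$. On the original instance, with $m=k$, the chain of \cite{MES} is
\[
P=I+\LL/M,\qquad M=2\tbinom k2\tbinom l2 .
\]
It is lazy, so $\tau_{\rm rel}=M/\lambda$. The mixing time is taken from the worst start, at total variation distance $1/4$. We have $\tau_{\rm mix}\le\lceil\tau_{\rm rel}\log(4|\Omega|)\rceil$.

We may work in continuous time. By \cite[Theorem 20.3]{LP}, the distances from $\mu$ for a fixed start satisfy
\begin{equation}\label{eq:time}
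\operatorname{dist}(P^{4s})-o(1)\le\operatorname{dist}(\ee^{2s\LL/M})\le\operatorname{dist}(P^s)+o(1)
\end{equation}
as $s\to\infty$, where the error terms depend only on $s$.

\section{The local-to-global method}

In this section we prove Theorem~\ref{th:rel}. All constants here are absolute.

For a pair $e$ of rows let $R_ef=f-\E_\mu[f\mid\text{rows outside }e]$. These operators are orthogonal projections, and those of disjoint pairs commute. Put $H_T=\sum_{e\subset T}R_e$ for a set $T$ of rows, and $H=\sum_eR_e$. The \emph{gap} of $H$ is its least eigenvalue on functions of mean zero.

Fu, Qin and Wang \cite{FQW} proved that this gap is at least $1$. They reduce to three rows by squaring $H$, a method of Knabe \cite{Knabe} and Caputo \cite{Cap}, and then sort functions by their symmetry under column permutations. We follow this plan, and show that equal row sums leave a surplus which accumulates over the rows.

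\subsection{Three and four rows}

A three-row instance is \emph{exceptional} if its column sums are $(2,2,1,1)$. Up to the order of the rows, its matrices are $(12,12,34)$, $(12,13,24)$ and $(12,14,23)$. Let $F_0$ take the values $0$, $1$ and $-1$ on them. A four-row instance is exceptional if its column sums are $(3,3,1,1)$. Its matrices arise from the three above by adding a row $12$.

\begin{lemma}\label{lm:three}
For $m=3$, all eigenvalues of $H$ on functions of mean zero are at least $7/6$, except for the simple eigenvalue $1$ of $F_0$ in the exceptional instance.
\end{lemma}
\begin{proof}
Let $Kg(A)=\E[g(X_2)\mid X_1=A]$. The operator $3-H$ is the sum of the projections onto functions of $X_1$, of $X_2$ and of $X_3$. Its nonzero spectrum is therefore that of the $3\times3$ block matrix with $I$ on the diagonal and $K$ elsewhere. So each eigenvalue in question is $3$, $2-2\kappa$ or $2+\kappa$, where $Kg=\kappa g$ for some $g\ne0$ of mean zero. We show that $-1/2\le\kappa\le1/\sqrt6$, with one exception.

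Let $n_1$ and $n_2$ count the columns of sum $1$ and $2$. After complementing, we may assume $r:=d-n_2\ge0$. Suppose that $X_1$ contains $s$ columns of sum $2$. Then $t:=t_{23}=s+r$, and rows $2$ and $3$ split $2t$ columns uniformly into halves. The number $Y$ of columns of sum $2$ missing from $X_2$ has the hypergeometric law
\[
P_s(y)\propto\frac1{y!\,(y+r)!\,(s-y)!\,(t-y)!}.
\]

The operator $K$ commutes with every transposition $\pi$ of two columns of equal sum. Replacing $g$ by $g-g\circ\pi$ at most twice, we reach one of three cases.

\emph{Case 1: $g$ changes sign under two disjoint transpositions.} Then $g$ vanishes unless its argument separates both pairs of columns. If $X_1$ separates both, then $X_2$ does so only if two given columns among the $2t$ go to prescribed rows. This has probability at most $t/(4t-2)$, which is at most $1/2$, and at most $1/3$ for $t\ge2$. Thus $|\kappa|\le1/2$.

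If $n_1+n_2>4$, then $t_{23}$ and $t_{13}$ cannot both be $1$, so two steps of $K$ give $\kappa^2\le1/6$. If $n_1+n_2=4$, then $n_1+2n_2=3d$ forces the exceptional instance. There such functions $g$ form a line, and $HF_0=F_0$ by inspection.

\emph{Case 2: $g$ changes sign under $(a\,b)$ and is invariant under the transpositions disjoint from it.} Then $g(A)=(1_A(a)-1_A(b))\psi(y)$, where $A$ misses $y$ columns of sum $2$. Hence
\begin{equation}\label{eq:tilted}
\kappa\,\psi(n_2-s)=-\tfrac12\sum_y\tilde P_s(y)\psi(y).
\end{equation}
Here the distribution $\tilde P_s$ is proportional to $(y+r)P_s(y)$ if $d_a=1$, and to $yP_s(y)$ if $d_a=2$. Its mean is $st/(2t-1)$ or $1+(s-1)(t-1)/(2t-1)$, respectively. When $s$ grows by one, the mean grows by
\[
\frac12+\frac{2r-1}{2(4t^2-1)}\qquad\text{or}\qquad\frac12-\frac{2r+1}{2(4t^2-1)} .
\]
Both are at most $2/3$, since $t\ge\max(1,r)$.

The ratio $\tilde P_{s+1}/\tilde P_s$ increases in $y$, so these laws are stochastically ordered. The right side of \eqref{eq:tilted} therefore has Lipschitz constant at most $\frac13\operatorname{Lip}\psi$. So $|\kappa|\le1/3$, unless $\psi$ is constant, in which case $\kappa=-1/2$.

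\emph{Case 3: $g=g(y)$ is fully symmetric.} Let $\beta_s(y)=\frac12+\frac{s-2y}{2(2t+1)}$. Then
\[
P_{s+1}(y)=(1-\beta_s(y))P_s(y)+\beta_s(y-1)P_s(y-1).
\]
To check this, put $z=s+1-y$. The ratio of the right side to the left is proportional to $z(z+r)(1-\beta_s(y))+y(y+r)\beta_s(y-1)$, which does not depend on $y$.

Hence $\psi(y)=g(y+1)-g(y)$ satisfies \eqref{eq:tilted}, with $n_2-1$ in place of $n_2$ and with $\tilde P_s=2\beta_sP_s$. The ratios $\tilde P_{s+1}/\tilde P_s$ increase again. The mean is $\frac s2-\frac{s(2t-s)}{2(4t^2-1)}$, and the subtracted term lies in $[0,1/6]$. We conclude as in Case 2.
\end{proof}

\begin{lemma}\label{lm:four}
For $m=4$ the gap of $H$ is at least $1$. It is at least $1+c$ unless the instance is exceptional.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:square}
H^2-H=\sum_{|T|=3}(H_T^2-H_T)+\sum_{e\cap e'=\emptyset}R_eR_{e'},
\end{equation}
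and all terms are positive semidefinite. Suppose there are more than eight columns. Then in every matrix each pair of rows lies in a non-exceptional triple, so Lemma~\ref{lm:three} gives $H^2-H\ge H/6$.

Finitely many instances remain. It suffices to show that $Hf=f\ne0$ forces the exceptional one. All terms of \eqref{eq:square} annihilate such an $f$. We may assume that $R_{12}f$ is not identically zero for some fixed values of $X_3,X_4$.

By Lemma~\ref{lm:three}, both triples $123$ and $124$ are exceptional, and $f$ is a nonconstant affine function of $F_0$ on each. Given one row, $F_0$ is nonconstant only if that row is $12$. Hence the four rows agree outside the $4$-set $S=X_1\triangle X_2$, and each of them splits $S$ into two pairs. Moreover $R_{12}f$ vanishes exactly when $X_1$ induces the same split as $X_3$, and likewise for $X_4$.

So $X_3$ and $X_4$ are equal or complementary on $S$. If they are equal, the instance is exceptional. Otherwise we can resample them to induce another split. This leaves $R_{12}f$ unchanged, because $R_{34}R_{12}f=0$, and so contradicts the description of its zeros.
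\end{proof}

\subsection{Many rows}

Let $\Phi=\sum_i\alpha(X_i)^2$ and $\Phi_0=m\sigma(1+\sigma)$. Resampling rows $i,j$ preserves $\alpha(X_i)+\alpha(X_j)$, and gives $\alpha(X_i)$ variance at most $t_{ij}/4$. So \eqref{eq:alpha} yields
\begin{equation}\label{eq:Phi}
H\Phi\ge\frac12\sum_{i<j}\Big((\alpha(X_i)-\alpha(X_j))^2-t_{ij}\Big)\ge\frac m2(\Phi-\Phi_0),
\qquad\sum_{i,j}t_{ij}^2\le4m\Phi .
\end{equation}

\begin{lemma}\label{lm:hardy}
Let $G(X)$ be the fraction of pairs of rows that are unequal. Then $H+mG\ge c\min(m,\Lambda)$ as quadratic forms.
\end{lemma}
\begin{proof}
For positive $\Psi$ we have $\langle f,Hf\rangle\ge\langle f^2,H\Psi/\Psi\rangle$, because $(x-y)^2\ge(u-v)(x^2/u-y^2/v)$ for $u,v>0$. Take $\Psi=\Phi+\Phi_0$ and put $\theta=\sigma/(8+8\sigma)$. Then
\[
H\ge\theta H\ge\frac{\theta m}2\cdot\frac{\Phi-\Phi_0}{\Phi+\Phi_0}.
\]
The right side is at least $\theta m/6$ where $\Phi\ge2\Phi_0$. Elsewhere it is at least $-\theta m/2$, and Cauchy--Schwarz gives $G\ge(\sum t_{ij})^2/(m^2\sum t_{ij}^2)\ge\theta$.
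\end{proof}

\begin{theorem}\label{th:gap}
In every instance the gap of $H$ is at least $c\min(m,\Lambda)$, and $\lambda\ge c\Lambda$.
\end{theorem}
\begin{proof}
Identity \eqref{eq:square} holds for all $m$, so the gap is at least $1$. For the first claim we may thus assume that $m$ and $\Lambda$ are large. Then
\[
H^2-H=\frac1{m-3}\sum_{|T|=4}(H_T^2-H_T)+\frac{m-4}{m-3}\sum_eR_eH_{e^c}R_e
\ge c\sum_eR_e(mG_e+H_{e^c})R_e ,
\]
where $G_e$ is the fraction of non-exceptional quadruples among those containing $e$. Fix the two rows of $e=\{i,j\}$. If they are equal, then $R_ef=0$. It remains to show that otherwise $mG_e+H_{e^c}\ge c\min(m,\Lambda)$ on the instance formed by the other rows.

If $t_{ij}\ge3$, then $G_e=1$. If $t_{ij}=1$, then in an exceptional quadruple exactly one of the two further rows belongs to $\{X_i,X_j\}$. Hence $G_e\ge1/4$.

If $t_{ij}=2$, then in an exceptional quadruple the two further rows are equal, and within distance $2$ of $X_i$ and $X_j$. If this never occurs, then $G_e=1$. If it does occur, \eqref{eq:alpha} and the triangle inequality give $\Lambda\le5\Lambda'+9$, where $\Lambda'$ belongs to the smaller instance. Lemma~\ref{lm:hardy} then applies. This proves the first claim.

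With the other rows fixed, the swaps in rows $i,j$ form the Bernoulli--Laplace chain, whose gap is $2t_{ij}$ \cite{DS2}. Hence
\begin{equation}\label{eq:BL}
\langle f,Hf\rangle\le\sum_{X\sim Y}\mu(X)\frac{(f(X)-f(Y))^2}{4t_{ij}},
\end{equation}
where $i,j$ are the rows of the swap. This proves $\lambda\ge c\Lambda$ if $\sigma\le1$. For $\sigma>1$ it suffices to bound \eqref{eq:BL} by $C\DD(f)/\sigma$. Only the terms with $t:=t_{ij}<\sigma/4$ need attention.

Let such a swap exchange $a\in X_i$ with $b\in X_j$. By \eqref{eq:detour} there are at least $m\sigma^2/16$ detours. Each gives a path of four swaps from $X$ to $Y$: exchange $z',z$ in rows $j,r$, then $a,z$ in rows $i,j$, then $z',b$ in rows $i,j$, and finally $z,z'$ in rows $i,r$. Average over these paths, so that each has weight at most $C/(tm\sigma^2)$.

A given swap, its role in the path and the third row together determine $t$. They leave $O(t^2)$ choices for the other two columns, since in the inner matrices of the path all four columns lie in the symmetric difference of rows $i,j$, which has size $2t+2$. So each swap receives total weight at most $C/\sigma$. Cauchy--Schwarz along the paths finishes the proof.
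\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rel}]
The mixing bound follows from $\lambda\ge c\Lambda$ and $|\Omega|\le\prod_a\binom k{d_a}\le k^{2\Lambda}$. If $d\in\{1,l-1\}$, then swaps are transpositions of rows. So $\lambda\ge k$ by \cite{DS1}, and the eigenfunction $X_{1a}-p_a$ gives equality.

It remains to prove $\lambda\le C\Lambda$ for $2\le d\le l-2$. By \eqref{eq:Phi} we have $\E\Phi\le\Phi_0$, and so
\begin{equation}\label{eq:linear}
\sum_{i,a}\Var X_{ia}=\Lambda,\qquad\sum_{i,a}\DD(X_{ia})=\E\sum_{i,j}t_{ij}^2\le4(k+\Lambda)\Lambda .
\end{equation}
This suffices if $\sigma\ge1/20$.

Let $\sigma<1/20$ and $Z=\{a:p_a>1/2\}$. The average of $|X_i\triangle Z|$ over $i$ is at most $2\sigma<1$, so $|Z|=d$. Put $s_i=t(X_i,Z)$ and
\[
N=\sum_is_i=\sum_{a\notin Z}d_a=\sum_{b\in Z}(k-d_b)\le\Lambda .
\]
Suppose $a\in X_1\setminus Z$. At least $(k-N)s_1(s_1-1)$ swaps involve row $1$ and a row equal to $Z$, and leave $a$ in row $1$. Each matrix results from at most $N$ such swaps. Hence
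\begin{equation}\label{eq:single}
\E[s_1(s_1-1)\mid a\in X_1]\le N/(k-N)\le2\sigma .
\end{equation}
The same bound holds given $b\notin X_1$, for $b\in Z$.

Since $2\le d\le l-2$, we can choose $a\notin Z$ and $b\in Z$ with $d_a,\,k-d_b\le N/2$. Let $F$ count the rows which contain $a$ and miss $b$. A swap can increase $F$ only by one, and only if it involves a row $i$ containing both columns and a row $j$ containing neither. There are $2t_{ij}\le2(s_i+s_j)$ such swaps for these rows. So $\DD(F)\le8d_a(k-d_b)$.

Let $N_1$ rows have $s_i=1$. Of these, let $N_a$ contain $a$ and let $N_b$ miss $b$. By \eqref{eq:single} and Markov's inequality, with probability at least $1/2$ we have $N_1\ge3N/4$, $N_a\ge d_a/2$ and $N_b\ge(k-d_b)/2$. Condition on the other rows and on all sets $X_i\cap Z$. Then $F$ is a constant plus a hypergeometric variable. On the above event its variance is
\[
\frac{N_aN_b(N_1-N_a)(N_1-N_b)}{N_1^2(N_1-1)}\ge\frac{d_a(k-d_b)}{64N}.
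\]
Hence $\lambda\le CN\le C\Lambda$.
\end{proof}

\section{Entropy decay -- general considerations}

We turn to Theorem~\ref{th:mix}. By complementing we may assume $d_a\le(1-\delta)k$ for all $a$. Then $\delta kd\le\Lambda\le kd$ and $n/2\le kd\le n^2$. The upper bound is proved in three steps.
\begin{enumerate}[(Step 1)]
\item We reveal the rows in random order and split the entropy accordingly, as in the martingale method of Lee and Yau \cite{LY}.
\item We bound the entropy of each row by its share of the entropy production. The errors add up to $O(\log n)$.
\item Once the entropy is $O(\log n)$, the spectral gap finishes the proof. This last step follows Salez \cite{Salez}; see also \cite{Rob,Dyck}.
\end{enumerate}

\subsection{The Key Lemma}

Let $\nu$ be a positive distribution on an instance with $m\ge2$ rows, and let $\nu_i$ be the law of row $i$. Put $W_a=q_a^{-3}$ and
\begin{gather*}
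\bar D=\frac1m\sum_iD(\nu_i\|\mu_1),\\
\mathcal I=\sum_{X\sim Y}\phi(\nu(X),\nu(Y)),\qquad
\mathcal I^*=\sum_{X\sim Y}(W_a+W_b)\,\phi(\nu(X),\nu(Y)),
\end{gather*}
where $a,b$ are the columns of the swap. For $m\ge3$, draw $X$ from $\nu$ and three distinct indices $i,j,j'$ uniformly. Let $J$ be the mutual information between $(i,X_i)$ and $(X_j,X_{j'})$.

Fix $\tau>0$. Call $(i,a)$ \emph{blocked} in $X$ if $a\in X_i$ and the average distance from $X_i$ to the rows missing $a$ is less than $\tau$. Let $\mathcal B$ be the set of matrices with a blocked pair. It is empty if $\tau\le1$.

\begin{keylemma}\label{lm:key}
Assume $\sigma\ge\tau/2$.
\begin{enumerate}[{\rm(a)}]
\item With an absolute constant $C$,
\[
\bar D\le C\Big(\frac{\mathcal I^*}{\tau m^2}+md^2\nu(\mathcal B)+\frac{m^3}\tau\Big).
\]
\item If $m\ge3$, $\tau\ge\eta d$ and all $q_a\ge\eta>0$, then the term $m^3/\tau$ can be replaced by $J/d+1/m$, with $C=C(\eta)$.
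\end{enumerate}
\end{keylemma}

The proof is given in Section~\ref{sec:row}. In the rest of the present section, constants may depend on $\delta$.

\subsection{The upper bound}

Let $\nu^T$ be the law at time $T$ of the chain generated by $\LL$, from any start. Put $\beta=\delta^2/112$.

\begin{lemma}\label{lm:burn}
Fix $s\ge1$ disjoint pairs of rows, and let $S$ be the sum of their distances. If $T\ge1/(kd)$, then $\nu^T(S\le\beta sd)\le C\ee^{-\beta sd}$.
\end{lemma}
\begin{proof}
Consider one of the pairs, at distance $t$. Since $\alpha\ge\delta d$, \eqref{eq:detour} shows that at least $k(\delta^2d^2-2dt)$ swaps increase $t$. At most $2kt^2\le2kdt$ swaps decrease it. A swap changes at most two of the distances, each by one. Put $y=2\beta sd$. Using $\ee^{x+x'}\le\frac12(\ee^{2x}+\ee^{2x'})$, we get
\[
\LL\ee^{-S}\le\frac{kd}2\Big(14S-\frac{\delta^2sd}2\Big)\ee^{-S}
=7kd(S-2y)\ee^{-S}\le7kd\big(\ee^{-y}-y\ee^{-S}\big).
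\]
So $\E_{\nu^T}\ee^{-S}\le\ee^{-7kdyT}+\ee^{-y}/y\le C\ee^{-y}$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lm:mlsi}
If $T\ge1/(kd)$ and $\nu=\nu^T$, then $D(\nu\|\mu)\le C\mathcal I/(kd)+C\log n$.
\end{lemma}
\begin{proof}
Put $\eta=\beta\delta/16$ and $\tau=\eta d$. Draw $X$ from $\nu$ and reveal its rows, with their indices, in an independent uniformly random order. When $m$ rows remain, their conditional law is a positive distribution on an instance with row sum at most $d$. Mark the quantities of this law and instance by $m$. By the chain rule,
\[
D(\nu\|\mu)=\sum_{m=2}^k\E\bar D_m .
\]
We always have the trivial bound $\bar D_m\le\log|\Omega_m|\le md\log m$.

Fix $X$, a column $a$ and at most two rows, and condition on these rows being among the last $m$. Hoeffding's inequality for sampling without replacement gives
\begin{equation}\label{eq:hoeff}
\Pr(q_{a,m}<\delta/2)\le C\ee^{-cm}.
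\end{equation}
If they are the rows of a swap using column $a$, then $q_{a,m}\ge1/m$. So the conditional mean of $W_{a,m}$ is at most $C$. By the homogeneity of $\phi$ we get $\E\mathcal I^*_m\le C(m/k)^2\mathcal I$, and therefore
\[
\sum_m\frac{\E\mathcal I_m^*}{\tau m^2}\le\frac{C\mathcal I}{kd}.
\]
It remains to add up the errors.

\emph{Steps with $m^4\le d$.} By Lemma~\ref{lm:burn}, the remaining rows are pairwise at distance more than $\tau$, except with probability $Cm^2\ee^{-\beta d}$. If they are, then $\sigma_m\ge\tau/2$ and no pair is blocked. Use part (a) of the Key Lemma when $\sigma_m\ge\tau/2$, and the trivial bound otherwise. The expected error is at most $C/m+Cm^3d^2\ee^{-\beta d}\le C/m$.

\emph{Steps with $m^4>d$.} For $m=2$ use the trivial bound, so let $m\ge3$. A column with $q_{a,m}<\delta/2$ meets at least half of the remaining rows. Summing \eqref{eq:hoeff} over the $md$ ones of these rows shows that such a column exists with probability at most $Cd\ee^{-cm}$. In that event use the trivial bound. Its expected contributions have a bounded sum over $m$. Otherwise $\sigma_m\ge\delta d/2$, and we use part (b).

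If in this situation a pair $(i,a)$ is blocked, then $\tau>1$, and at least $\delta m/4$ other remaining rows lie within distance $2\tau$ of $X_i$. So some $2\lceil\delta m/8\rceil$ remaining rows are pairwise within distance $4\tau\le\beta d$. By Lemma~\ref{lm:burn} and a union bound, this has probability at most $C2^m\ee^{-2\tau m}\le C\ee^{-\tau m}$. Hence the terms involving $\mathcal B$ have a bounded sum.

Finally, $\E J_m$ is the conditional mutual information, given the earlier steps, between the present step and the values of the last two rows. By the chain rule, $\sum_m\E J_m$ is at most the Shannon entropy of these two values, which is at most $2d\log l$. (This telescoping is the pinning argument of \cite{Mon,RT}.) So the terms $J_m/d+1/m$ contribute $O(\log n)$.
\end{proof}

Along the chain, $\frac{\mathrm d}{\mathrm dT}D(\nu^T\|\mu)=-\mathcal I$, and $D(\nu^0\|\mu)\le kd\log k$. By Lemma~\ref{lm:mlsi}, at some time $T=O(\log n/(kd))$ we have $D:=D(\nu^T\|\mu)\le C\log n$.

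Since $\E_{\nu^T}\log_+(\nu^T/\mu)\le D+1$, the set where $\nu^T/\mu>\ee^{20(D+1)}$ has $\nu^T$-mass at most $1/20$. Conditioned on its complement, $\nu^T$ has density at most $n^C$. By Theorem~\ref{th:gap}, a further time $O(\log n/(kd))$ brings this conditioned law within distance $1/20$ of $\mu$. Together with \eqref{eq:time}, this proves the upper bound of Theorem~\ref{th:mix}.

\subsection{The lower bound}

We may assume that $kd$ is large, since $l\le kd$ and $\tau_{\rm mix}\ge1$. Let $T=\log(kd)/(40kd)$. For a start $X^0$ put
\[
F(X)=\sum_{i,a}X^0_{ia}(X_{ia}-p_a).
\]
Average over $X^0$ drawn from $\mu$. The spectral theorem, Jensen's inequality and \eqref{eq:linear} show that some start satisfies
\[
\E_{\nu^T}F\ge\Lambda\ee^{-4(k+\Lambda)T}\ge\delta(kd)^{4/5}.
\]
Each matrix admits at most $(kd)^2$ swaps. So Theorem~\ref{th:gap} gives $\Var_\mu F\le Ckd$, while $\E_\mu F=0$.

Run two copies of the chain with the same clocks on the $2\times2$ submatrices. In either copy, an entry takes part in at most $kd$ possible swaps. So the expected Hamming distance grows at exponential rate at most $8kd$. Consequently a swap changes $\ee^{s\LL}F$ by at most $4\ee^{8kds}$. Bounding the quadratic variation of the martingale $\ee^{(T-s)\LL}F(X^s)$, we get
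\[
\Var_{\nu^T}F\le16\,T(kd)^2\ee^{16kdT}\le(kd)^{7/5}\log(kd).
\]
By Chebyshev's inequality $\|\nu^T-\mu\|_{\rm TV}\to1$ as $kd\to\infty$. Now \eqref{eq:time} gives the lower bound.

\section{Entropy decay -- along a row}\label{sec:row}

Here we prove the Key Lemma. A \emph{move} is a triple $(A,a,b)$ with $a\in A$ and $b\notin A$. We write $A'=A-a+b$. A row equal to $A$ can make this move by $m\rho_{ab}(X)$ different swaps, where $\rho_{ab}(X)$ is the fraction of rows which miss $a$ and contain $b$. These rates depend on the other rows. We first replace them by rates which depend on the other rows only weakly.

For $d$-sets $S,S'$ at distance $t$, let
\[
\xi_{ab}(S,S')=1\{a\in S,\ b\notin S,\ S'=S-a+b\},\qquad
\xi'_{ab}(S,S')=\frac{1\{a,b\in S'\setminus S\}}{t-1},
\]
with $\xi'_{ab}=0$ when its indicator vanishes. Let $\pi^\nu_{i,A}$ be the law under $\nu$, given $X_i=A$, of two distinct random rows other than $i$. For $\nu=\mu$ write $\pi^\mu_A$. For any mixture $\pi$ of such laws put
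\[
w_{ab}(\pi)=\frac m{m-1}\,q_ap_b+\frac{m-2}m\,\E_\pi(\xi_{ab}+\xi'_{ab}).
\]
If $m=2$, the second term is omitted.

\begin{lemma}\label{lm:w}
We have $q_ap_b\le w_{ab}(\pi)\le3p_b$, and
\[
\sum_{a\ne b}h\big(w_{ab}(\pi),w_{ab}(\tilde\pi)\big)\le C\,h(\pi,\tilde\pi).
\]
\end{lemma}
\begin{proof}
The first claim follows from $\xi_{ab}+\xi'_{ab}\le1\{b\in S'\}$. For the second let $m\ge3$, and split off the $\xi_{ab}$ by subadditivity. They indicate disjoint events, so they contribute at most $h(\pi,\tilde\pi)$.

Both laws give $\{a\notin S,\ b\in S'\}$ probability at most $5q_ap_b$. By Cauchy--Schwarz, the remaining term for $(a,b)$ is at most
\[
\frac{(\E_\pi\xi'_{ab}-\E_{\tilde\pi}\xi'_{ab})^2}{q_ap_b}
\le20\sum_{S,S'}\xi'_{ab}(S,S')^2\,h\big(\pi(S,S'),\tilde\pi(S,S')\big).
\]
Finally, $\sum_{a\ne b}\xi'_{ab}(S,S')^2=t/(t-1)\le2$ for $t\ge2$.
\end{proof}

\begin{lemma}\label{lm:balance}
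Summing over all rows and all moves,
\[
\sum_{i,A,a,b}(W_a+W_b)\,h\Big(\nu_i(A)w_{ab}(\pi^\nu_{i,A}),\ \nu_i(A')w_{ba}(\pi^\nu_{i,A'})\Big)\le\frac{C\mathcal I^*}m .
\]
Moreover, $\E_\mu[\rho_{ab}\mid X_i=A]=w_{ab}(\pi^\mu_A)$ for every move.
\end{lemma}
\begin{proof}
Put $\rho=\E_\nu[\rho_{ab}\mid X_i=A]$ and $w=w_{ab}(\pi^\nu_{i,A})$. With the rates $\rho$ in place of the rates $w$, the inequality follows by applying subadditivity to the swaps which turn $X_i=A$ into $Y_i=A'$. Since $\sqrt h$ is a metric, both claims will follow from
\begin{equation}\label{eq:rhow}
\sum_{i,A,a,b}(W_a+W_b)\,\nu_i(A)\,h(\rho,w)\le C\mathcal I^*/m .
\end{equation}

Let $N_{00},N_{01},N_{10},N_{11}$ count the rows other than $i$ by their entries in columns $a,b$. Then
\[
(m-1)N_{01}=(m-d_a)d_b+N_{10}N_{01}-N_{00}N_{11}.
\]
Consider ordered pairs of these rows, and let $t$ be the distance within a pair. Let $u(X)$ count the pairs with patterns $(10,01)$ and $t\ge2$. Let $v(X)$ be the sum of $t/(t-1)$ over the pairs with patterns $(00,11)$. Let $\bar u,\bar v$ be their conditional means given $X_i=A$, divided by $m(m-1)$. The identity above gives $\rho-w=\bar u-\bar v$. Also $\bar u\le\rho$ and $\bar v\le2w$. Hence $h(\rho,w)\le2h(\bar u,\bar v)$.

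In a pair $(S,S')$ counted by $u$, swap $a$ with one of the $t-1$ elements of $S'\setminus S$ other than $b$. This gives a pair counted by $v$, with the same $t$, and each such pair arises in $t$ ways. Summing over these swaps, subadditivity gives
\[
\nu_i(A)\,h(\bar u,\bar v)\le\frac1{m(m-1)}\sum\frac{h(\nu(X),\nu(Y))}{t-1}.
\]
Both $u$ and $v$ are symmetric in $a,b$, so we may swap whichever of the two columns has the larger weight. A given swap is then used for at most $m$ rows $i$. For each of its two columns there are at most $t-1$ choices of the other member of $\{a,b\}$. This proves \eqref{eq:rhow}.
\end{proof}

For $\nu=\mu$ we have $\mathcal I^*=0$. So the two lemmas give
\begin{equation}\label{eq:kappa}
\kappa(A,A'):=\mu_1(A)w_{ab}(\pi^\mu_A)=\kappa(A',A),\qquad
\mu_1(A')p_aq_b\le3\mu_1(A)p_b .
\end{equation}
Let $f_i=\nu_i/\mu_1$. For positive numbers $\theta_{ab}$ define
\[
\HH(\theta)=\frac1m\sum_{i,A,a,b}(W_a+W_b)\,\kappa(A,A')\,h\big(\theta_{ab}f_i(A),\theta_{ba}f_i(A')\big).
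\]
Lemma~\ref{lm:balance} and the triangle inequality give
\begin{equation}\label{eq:H}
\HH(\theta)\le\frac{C\mathcal I^*}{m^2}+C\max_aW_a\cdot\E\sum_{a\ne b}h\big(\theta_{ab}w_{ab}(\pi^\mu_A),\,w_{ab}(\pi^\nu_{i,A})\big),
\end{equation}
where $i$ is uniform and $A$ has law $\nu_i$.

The next lemma passes from $h$ to entropy without losing a logarithm.

\begin{lemma}\label{lm:row}
Let $\sigma\ge\tau/2$, let $\gamma$ be a tilt, and put $g_i=\nu_i/\gamma$. With $C$ depending only on $\max_a|\zeta_a|$,
\[
\bar D\le\frac{C\mathcal I^*}{\tau m^2}+Cmd^2\nu(\mathcal B)
+\frac C{\tau m}\sum_{i,A,a,b}\gamma(A)\frac{p_b}{q_aq_b}\,h\big(g_i(A),g_i(A')\big).
\]
\end{lemma}
\begin{proof}
Under both $\bar\nu=\frac1m\sum_i\nu_i$ and $\mu_1$, a row contains $a$ with probability $p_a$. Since $\log(\mu_1/\gamma)$ is an affine function of the row,
\[
\frac1m\sum_iD(\nu_i\|\gamma)=\bar D+D(\mu_1\|\gamma)\ge\bar D .
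\]
Fix $i$ and put $x_b=p_b/q_b$. Apply Lemma~\ref{lm:down} with $f=g_i$ and
\[
g(B)=\frac1{s_B}\sum_{b\notin B}x_bf(B+b),\qquad s_B=\sum_{b\notin B}x_b .
\]
Here $\tau/4\le s_B\le md$ by \eqref{eq:alpha}. Consider the term $\Theta=\gamma(A)\phi(f(A),g(B))$, where $B=A-a$. By convexity,
\[
s_B\gamma(A)\,h(f(A),g(B))\le\Gamma:=\gamma(A)\sum_{b\notin A}x_b\,h(f(A),f(A')).
\]
If $f(A)\le g(B)$, then $\Theta\le C\Gamma/\tau$. So assume $f(A)>g(B)$.

Suppose first that $(i,a)$ is blocked with probability at least $1/2$ given $X_i=A$. Since $f(A)/g(B)\le s_B/x_a\le m^2d$, we get
\[
\Theta\le2\log(m^2d)\,\nu\big(\mathcal B\cap\{X_i=A\}\big).
\]

Otherwise consider the swaps $X\sim Y$ with $X_i=A$ and $a\notin Y_i$. Let $\mathcal I'$ be their contribution to $\mathcal I$. Summing over them and using \eqref{eq:kappa},
\[
\sum\nu(X)\ge\tfrac12\tau mq_a\,\nu_i(A),\qquad
\sum\nu(Y)\le mp_a\sum_{b\notin A}\nu_i(A')\le Cms_B\gamma(A)g(B).
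\]
Multiply both sums by the factor at most $1$ which turns the first inequality into an equality. Subadditivity gives $\phi(\nu_i(A),y')\le2\mathcal I'/(\tau mq_a)$ for some $y'\le K\gamma(A)g(B)$, where $K=Cs_B/(\tau q_a)\ge1$. By \eqref{eq:change},
\[
\Theta\le\frac C{\tau q_a}\Big(\frac{\mathcal I'}m+\Gamma\Big).
\]
Sum these bounds over $A$ and $a$, and average over $i$.
\end{proof}

\subsection{The case of arbitrary column sums}

Take $\gamma=\mu_1$ and $\theta\equiv1$. Since $p_b/(q_aq_b)\le(W_a+W_b)q_ap_b$, the last term in Lemma~\ref{lm:row} is at most $C\HH(1)/\tau$. By \eqref{eq:H}, Lemma~\ref{lm:w} and $W_a\le m^3$, we have $\HH(1)\le C\mathcal I^*/m^2+Cm^3$. This proves part (a).

\subsection{The case that no column is nearly full}

Assume the hypotheses of part (b). Constants may now depend on $\eta$. Let $\bar\pi^\nu$ and $\bar\pi^\mu$ be the unconditional laws of two distinct random rows, and choose
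\[
\theta_{ab}=w_{ab}(\bar\pi^\nu)/w_{ab}(\bar\pi^\mu)\in[\eta/3,\,3/\eta].
\]
Put $\varphi(A)=h(\pi^\mu_A,\bar\pi^\mu)$. Since $h\le D$, we have $\E\,h(\pi^\nu_{i,A},\bar\pi^\nu)\le J$. So \eqref{eq:H} and Lemma~\ref{lm:w} give
\begin{equation}\label{eq:Hb}
\HH(\theta)\le C\big(\mathcal I^*/m^2+J+\E_{\bar\nu}\varphi\big).
\end{equation}
We show that $\varphi$ is small, and that the factors $\theta_{ab}$ can be absorbed into a tilt.

\begin{lemma}\label{lm:chaos}
$\E_{\mu_1}\varphi\le Cd/m$.
\end{lemma}
\begin{proof}
We may assume $m\ge4/\eta$. Fix a move, and let $\mu^A=\mu(\cdot\mid X_1=A)$. In the instance formed by the other rows, every column has at least a fraction $\eta/2$ of zeros. By Theorem~\ref{th:gap}, its operator $H$ has gap at least $cm$.

Let $\psi(S,S')$ have mean $0$ and variance $1$ under $\pi^\mu_A$. Let $\Psi$ be its average over the ordered pairs of other rows. Only a fraction $O(1/m)$ of these pairs meet a given pair $e$, so $\|R_e\Psi\|_2\le C/m$. Hence $\Var_{\mu^A}\Psi\le C/m$.

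Let $\tilde\mu^A\propto\rho_{ab}\,\mu^A$, and let $\tilde\pi_A$ be its law of two other rows. By Lemma~\ref{lm:balance} its density is at most $p_b/(q_ap_b)\le1/\eta$. So $|\E_{\tilde\pi_A}\psi|\le C/\sqrt m$ for every such $\psi$. This bounds the $\chi^2$-divergence, and gives $h(\tilde\pi_A,\pi^\mu_A)\le C/m$. The same holds for $\tilde\mu^{A'}\propto\rho_{ba}\,\mu^{A'}$.

A uniformly random swap from $\{X_1=A\}$ to $\{X_1=A'\}$ couples $\tilde\mu^A$ with $\tilde\mu^{A'}$, and changes only one other row. So $\|\tilde\pi_A-\tilde\pi_{A'}\|_{\rm TV}\le2/(m-1)$. Altogether, $h(\pi^\mu_A,\pi^\mu_{A'})\le C/m$.

At most $md^2$ swaps involve row $1$, and $\lambda\ge cmd$. By convexity of $h$ and the definition of $\lambda$,
\[
\E_{\mu_1}\varphi\le2\sum_{S,S'}\Var_\mu\sqrt{\pi^\mu_{X_1}(S,S')}\le\frac C{md}\cdot md^2\cdot\frac Cm .\qedhere
\]
\end{proof}

Put $\varepsilon_{ab}=\frac12\log(\theta_{ab}/\theta_{ba})$ and $\varepsilon_{aa}=0$. These numbers are bounded and antisymmetric. By \eqref{eq:kappa} and Lemma~\ref{lm:w}, the quantities $\kappa(A,A')$, $\mu_1(A)p_b$ and $\mu_1(A')p_a$ agree up to constant factors. Therefore $\HH(\theta)$ agrees up to constant factors with
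\begin{equation}\label{eq:H0}
\HH_0=\frac1m\sum_{i,A,a,b}\mu_1(A)p_b\Big(\ee^{\varepsilon_{ab}}\sqrt{f_i(A)}-\sqrt{f_i(A')}\Big)^2 .
\end{equation}

\begin{lemma}\label{lm:cone}
There are numbers $|\zeta_a|\le C$ with $\sum_{a,b}p_ap_b(\varepsilon_{ab}+\zeta_a-\zeta_b)^2\le C\HH_0$.
\end{lemma}
\begin{proof}
Let $\Delta(a,b,z)=\varepsilon_{ab}+\varepsilon_{bz}+\varepsilon_{za}$. For a $d$-set $A$, put $\omega_a=1$ if $a\in A$ and $\omega_a=p_a$ otherwise. Both $A$ and its complement have $\omega$-weight between $\eta d$ and $d$. Call a triple of distinct columns \emph{mixed} if it meets both.

Moves within a mixed triple take $A$ around a triangle of $d$-sets. Going once around shows that $f_i(A)\Delta(a,b,z)^2$ is at most $C$ times the sum of the three corresponding squares in \eqref{eq:H0}. Multiply by $\mu_1(A)\omega_a\omega_b\omega_z$. For each of the three moves, this factor is at most $C$ times the coefficient of that move in \eqref{eq:H0}, times the weight of the third column at the start of the move. These last weights sum to at most $2d$. Hence
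\[
\sum_A\bar\nu(A)\sum_{\text{mixed}}\omega_a\omega_b\omega_z\,\Delta(a,b,z)^2\le Cd\,\HH_0 .
\]
Fix a set $A$ whose inner sum is at most $Cd\,\HH_0$. For a triple which is not mixed, use
\[
\Delta(a,b,z)=\Delta(y,a,b)+\Delta(y,b,z)+\Delta(y,z,a),
\]
and average over $y$ on the opposite side, with weights $\omega_y$. This shows that the sum over all triples is also at most $Cd\,\HH_0$.

So some column $z$ satisfies $\sum_{a,b}\omega_a\omega_b\Delta(z,a,b)^2\le C\HH_0$. Take $\zeta_a=\varepsilon_{za}$ and use $\omega_a\ge p_a$.
\end{proof}

Let $\gamma$ be the tilt given by these $\zeta_a$. Then
\[
\gamma(A)\,h\big(g_i(A),g_i(A')\big)=\mu_1(A)\Big(\sqrt{f_i(A)}-\ee^{\zeta_a-\zeta_b}\sqrt{f_i(A')}\Big)^2 .
\]
This is at most $C\mu_1(A)$ times the square in \eqref{eq:H0}, plus $C\nu_i(A)(\varepsilon_{ab}+\zeta_a-\zeta_b)^2$. Since $\bar\nu(a\in A)=p_a$, Lemma~\ref{lm:cone} bounds the last term of Lemma~\ref{lm:row} by $C\HH_0/\tau$. With \eqref{eq:Hb} and $\tau\ge\eta d$ we obtain
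\[
\bar D\le C\Big(\frac{\mathcal I^*}{\tau m^2}+md^2\nu(\mathcal B)+\frac Jd+\frac{\E_{\bar\nu}\varphi}d\Big).
\]
Finally, $0\le\varphi\le2$. For any $\epsilon>0$, the variational formula for entropy and Lemma~\ref{lm:chaos} give
\[
\E_{\bar\nu}\varphi\le\epsilon D(\bar\nu\|\mu_1)+\epsilon\log\E_{\mu_1}\ee^{\varphi/\epsilon}\le\epsilon\bar D+C_\epsilon d/m .
\]
For a small constant $\epsilon$, the term $\epsilon\bar D$ is absorbed into the left side. This proves part (b), and completes the proofs of the Key Lemma and of Theorem~\ref{th:mix}. \qed

\bigskip
\centerline{\bf Key problem}

\medskip\noindent
Theorem~\ref{th:mix} leaves out the sequences in which $V$ has both vertices of degree $o(k)$ and vertices of degree $k-o(k)$. For these we have determined $\tau_{\rm rel}$, but not the order of $\tau_{\rm mix}$. One obstacle is that Lemma~\ref{lm:down} deletes every element of a row at the same rate, whereas a row rarely loses a nearly full column. This is the origin of the weights $W_a$. Whether $\tau_{\rm mix}=O(\tau_{\rm rel}\log n)$ holds for all half-regular sequences remains open.

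\end{document}
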